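\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\ks}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[P$n$U quadratic forms over arbitrary local fields]{Minimal rank of primitively $n$-universal quadratic forms over arbitrary local fields}
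\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the ring of integers of a local field of characteristic different from two. Oh and Yoon found the minimal rank of primitively $n$-universal quadratic forms over $R$ when $2$ is a unit or a prime, and it is then $2n$ or $2n+1$. We determine this rank for every $R$ and every $n$. A third value $2n+2$ occurs, precisely when $n\le 2$, the residue field has two elements, and $2$ is ramified. If the residue field has more than two elements, we also characterize the primitively $n$-universal forms of every rank: they are the $n$-universal forms of Witt index at least $n$. As an application, we find the minimal rank of indefinite primitively $n$-universal lattices over every number field.
\end{abstract}

\maketitle

\section{Introduction}

The study of universal quadratic forms goes back to the four square theorem of Lagrange. One strengthens universality by asking a form to represent all forms in $n$ variables, and strengthens it again by asking for these representations to be primitive. This article is concerned with the number of variables that such a form needs over a local ring.

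Let $F$ be a nonarchimedean local field of characteristic different from two, with ring of integers $R$, maximal ideal $\kp=\pi R$, and residue field $k$. Put $q=|k|$ and $e=\ord 2$. We call $R$ dyadic if $e\ge1$. A quadratic space carries a symmetric bilinear form $B$ and the quadratic form $Q(v)=B(v,v)$. We also use the polar form $b=2B$, so that $Q(v+w)=Q(v)+Q(w)+b(v,w)$. The Witt index of a space $V$ is written $\ind V$. Spaces and lattices are nondegenerate unless they are called totally isotropic. The scale, norm, and dual of a lattice $L$ are $\ks L$, $\kn L$, and $L^\#$. We call $L$ \emph{integral} if $\ks L\subseteq R$, and \emph{non-classically integral} if $\kn L\subseteq R$.

Fix $\rho\in R$ such that $x^2+xy+\rho y^2$ is anisotropic modulo $\kp$, taking $\rho=1$ if $q=2$, and put $\Delta=1-4\rho$. We denote lattices by their Gram matrices, and write
\[
 \bbH=\sm0110,\qquad \bbH_a=\sm a110,\qquad \bbA=\sm211{2\rho}.
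\]
Thus $\gamma\bbH$ and $\gamma\bbA$ are scalings of $\bbH$ and $\bbA$ by $\gamma$. An exponent denotes a repeated orthogonal sum, and $\bbH$ also denotes the hyperbolic plane over $F$.

A representation $N\to M$ is \emph{primitive} if its image is a direct summand of $M$. An integral lattice is (\emph{primitively}) \emph{$n$-universal} if every integral lattice of rank $n$ has a (primitive) representation by it. The same terms are used within the class of non-classically integral lattices when this is said explicitly. Following \cite{OY}, we abbreviate ``primitively $n$-universal'' to P$n$U, and let $u_R^\ast(n)$ be the least rank of an integral P$n$U lattice.

The $n$-universal lattices have been classified over all local fields by Xu and Zhang \cite{XZ}, Beli \cite{Be}, He, Hu and Xu \cite{HHX}, He and Hu \cite{HH}, and He \cite{He}. Less is known in the primitive case. After work of Budarina \cite{Bu}, Earnest and Gunawardana proved that a $1$-universal $\z_p$-lattice of rank at least five is primitively $1$-universal \cite{EG1}, and they classified the primitively $1$-universal $\z_p$-lattices \cite{EG2}. Oh and Yoon \cite{OY} proved that $u_R^\ast(n)\ge 2n$ for every $R$, and computed $u_R^\ast(n)$ for all $n$ under the assumption $e\le1$. Our main result removes this assumption.

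\begin{thm}\label{thm:main}
For every $R$ and every $n\ge1$, the value of $u_R^\ast(n)$ is as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|c|c|}
\hline
 & n=1 & n=2 & n=3 & n=4 & n\ge5\\ \hline
 e=0 & 2&4&6&8&2n\\ \hline
 e\ge1,\ q>2 & 3&5&6&8&2n\\ \hline
 e=1,\ q=2 & 3&5&7&9&2n\\ \hline
 e\ge2,\ q=2 & 4&6&7&9&2n\\ \hline
\end{array}
\]
For non-classically integral lattices, the minimal rank is always $2n$.
\end{thm}

The cases with $e\le1$ are due to \cite{EG1,OY}. Our proof treats all $e$ together and does not use the classification of $n$-universal lattices. For $q\ne2$ we go beyond the minimal rank.

\begin{thm}\label{thm:class}
Suppose that $q\ne2$. An integral lattice $M$ is primitively $n$-universal if and only if it is $n$-universal and $\ind FM\ge n$. The same holds for non-classically integral lattices.
\end{thm}

Together with the classifications cited above, this describes all P$n$U lattices when $q\ne 2$. The equivalence is false over every $R$ with $q=2$ (Remark~\ref{rmk:sharp}). For those rings we determine the minimal rank, but we do not classify the P$n$U lattices.

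Theorem~\ref{thm:main} is proved in Sections~\ref{sec:nec}--\ref{sec:q2}, and Theorem~\ref{thm:class} in Section~\ref{sec:class}. Section~\ref{sec:global} gives the application to number fields. For standard facts on spaces and lattices we refer to \cite{OM}.

\section{Witt indices and splittings of P$n$U lattices}\label{sec:nec}

In this section, we collect necessary conditions and settle the nondyadic and the non-classically integral cases. We shall use Hensel's lemma in the following form:
\begin{equation}\label{eq:hensel}
\begin{gathered}
 \text{if } Q(v)\in\kp,\ Q(w)\in R,\text{ and } b(v,w)\in R^\times,\\
 \text{then } Q(v+sw)=0\text{ for some }s\in\kp.
\end{gathered}
\end{equation}
Here $b(v+sw,w)$ is again a unit, so $v+sw\neq0$.

\begin{lem}[{\cite[Theorem~2.6]{OY}}]\label{lem:index}
If $M$ is primitively $n$-universal in either sense, then $\ind FM\ge n$.
\end{lem}

\begin{proof}
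The primitive representations of $\ang{\pi^j,\dots,\pi^j}$, $j\ge0$, have a convergent subsequence in the compact set of linear maps $R^n\to M$ that are injective modulo $\kp$. The limit has a totally isotropic image of rank $n$.
\end{proof}

\begin{lem}\label{lem:hyp}
The lattice $(\frac12\bbH)^n$ primitively represents every non-classically integral lattice $N$ of rank $n$.
\end{lem}

\begin{proof}
Write the form of $N$ as $\sum_i x_i\ell_i(x)$, with linear forms $\ell_i$ over $R$. Then $x\mapsto(x_1,\ell_1(x),\dots,x_n,\ell_n(x))$ is a primitive representation.
\end{proof}

These two lemmas give the first row and the last assertion of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:split}
Let $R$ be dyadic and let $M$ be an integral $n$-universal lattice. Then $M\cong\bbH^{\lfloor n/2\rfloor}\perp J$, where $J$ represents a unit and a prime element.
\end{lem}

\begin{proof}
Put $r=\lfloor n/2\rfloor$. Since $M$ represents the unimodular lattice $\bbH^r$, we have $M\cong\bbH^r\perp J$. Write its form as $2\sum_{i=1}^r x_iy_i+Q(w)$ with $w\in J$. As $M$ represents $1$ and $\pi$, the lattice $J$ represents a unit, and it represents a prime element if $r=0$ or $e\ge2$.

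Let $r\ge1$ and $e=1$. Take a sublattice $N\cong\bbH^{r-1}\perp\bbA$ of $M$. The equations $x_1=\dots=x_r=0$ cut out a direct summand of $N$ of rank at least $r$. The form $\frac12Q$ on $N/\kp N$ has Witt index $r-1$, so this summand contains a vector $v$ with $Q(v)\in2R^\times$. The $J$-component of $v$ has the same value.
\end{proof}

\begin{lem}\label{lem:binary}
If an isotropic binary lattice $J$ with $\kn J\subseteq R$ represents a unit and a prime element, then $J\cong\frac12\bbH$.
\end{lem}

\begin{proof}
In a suitable basis the form is $x(ax+cy)$ with $a,c\in R$. If $c\in\kp$, then $a$ must be a unit, and all values lie in $R^\times\cup\kp^2$. Hence $c$ is a unit.
\end{proof}

\begin{cor}\label{cor:small}
Let $R$ be dyadic and let $n\le2$. No integral lattice on the space $\bbH^n$ is $n$-universal. In particular, $u_R^\ast(n)\ge2n+1$.
\end{cor}

\begin{proof}
Otherwise the lattice $J$ of Lemma~\ref{lem:split} would be $\frac12\bbH$, which is not integral. The second assertion follows from Lemma~\ref{lem:index}.
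\end{proof}

The first assertion of the corollary is known; see \cite{XZ} and \cite[Proposition~4.6]{HHX}.

\section{P$n$U unimodular lattices over dyadic local rings}\label{sec:upper}

In this section, $R$ is dyadic, and we prove all the upper bounds in Theorem~\ref{thm:main}. They are attained by the following unimodular lattices $U_{n,i}$ of rank $2n+i$:
\[
 U_{n,0}=\bbH^{n-2}\perp\bbH_1\perp\bbH_\pi,\quad
 U_{n,1}=\bbH^{n-1}\perp\bbH_\pi\perp\ang1,\quad
 U_{n,2}=\bbH^n\perp\sm111\pi.
\]
The norm group of a unimodular lattice $L$ is the additive group $\kg L=Q(L)+2R$.

\begin{lem}\label{lem:recog}
Let $L$ be a unimodular lattice with $FL\cong FU_{n,i}$. If $\kg L$ contains a unit and a prime element, then $L\cong U_{n,i}$.
\end{lem}

\begin{proof}
The group $\kg L$ contains $2R$ and is stable under multiplication by squares in $R$. Every element of $k$ is a square, so successive approximation gives $\kg L=R$. For the same reason $\kg U_{n,i}=R$. Two unimodular lattices on the same space with the same norm group are isometric \cite[93:16]{OM}.
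\end{proof}

We embed a lattice in a unimodular one by adjoining a dual basis. This device is classical; for primitive representations by unimodular lattices see, for instance, James \cite{Ja}. What we need is to enlarge the norm group while keeping control of the space.

\begin{lem}\label{lem:double}
Let $v_1,\dots,v_n$ be a basis of an integral lattice $N$ such that $v_1,\dots,v_r$ are pairwise orthogonal, where $r\ge0$. For $i\le r$, put $a_i=Q(v_i)$ and choose $c_i\in R$ with $1-a_ic_i\in R^\times$. Then $N$ is a primitive sublattice of a unimodular lattice
\[
 L\cong\sm{a_1}11{c_1}\perp\dots\perp\sm{a_r}11{c_r}\perp L',\qquad FL'\cong\bbH^{n-r}.
\]
\end{lem}

\begin{proof}
Let $G$ be the Gram matrix of $N$, and put $D=\diag(c_1,\dots,c_r,0,\dots,0)$. Let $L\cong\sm GIID$ in a basis $v_1,\dots,v_n,w_1,\dots,w_n$. The planes $Rv_i+Rw_i$ with $i\le r$ are unimodular and pairwise orthogonal. Their orthogonal complement $L'$ has a basis consisting of the projections of $v_{r+1},\dots,v_n$ together with $w_{r+1},\dots,w_n$. Its Gram matrix in this basis is $\sm{*}II0$.
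\end{proof}

By writing $\eta^2-1=s(2+s)$ with $\eta=1+s$, one sees that a positive integer $j$ is the order of $1-\eta^2$ for some unit $\eta$ if and only if
\begin{equation}\label{eq:squares}
 j<2e\text{ is even},\quad\text{or}\quad j=2e\text{ and }q>2,\quad\text{or}\quad j>2e.
\end{equation}
For $i\in\{0,1\}$, call $a\in R$ \emph{$i$-admissible} if there is $c\in R$ such that $1-ac$ is the square of a unit and one of $a,c$ has order $i$. Then $\sm a11c$ is a unimodular lattice on the hyperbolic plane that represents an element of order $i$.

\begin{lem}\label{lem:adm}
\textup{(a)} Zero is both $0$-admissible and $1$-admissible.

\noindent\textup{(b)} If $q>2$, $a\ne0$, and $\ord a\equiv i\pmod 2$, then $a$ is $i$-admissible.

\noindent\textup{(c)} An element of even order is $i$-admissible for some $i$.
\end{lem}

\begin{proof}
Part (a) is clear. If $\ord a=i$, take $c=0$. If $j=\ord a+i$ is positive and satisfies \eqref{eq:squares}, take $c=(1-\eta^2)/a$, which has order $i$. This proves (b). It also proves (c), with $i=0$ for $\ord a<2e$ and $i=1$ for $\ord a\ge2e$.
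\end{proof}

\begin{thm}\label{thm:upper}
\textup{(a)} The lattice $U_{n,2}$ is primitively $n$-universal for all $n$.

\noindent\textup{(b)} The lattice $U_{n,1}$ is primitively $n$-universal if $e=1$, or $q>2$, or $n\ge3$.

\noindent\textup{(c)} The lattice $U_{n,0}$ is primitively $n$-universal if $n\ge5$, or if $q>2$ and $n\ge3$.
\end{thm}

\begin{proof}
Let $N$ be an integral lattice of rank $n$.

(a) Take $L$ from Lemma~\ref{lem:double} with $r=0$. Then $L\perp\sm111\pi\cong U_{n,2}$ by Lemma~\ref{lem:recog}.

(b) If $e=1$, the same $L$ satisfies $L\perp\ang1\cong U_{n,1}$. In the other two cases, we find a primitive vector $v_1\in N$ with $a=Q(v_1)\ne0$ and a prime element $c$ such that the Hilbert symbol $(a,1-ac)$ is trivial.

If $q>2$, any such $v_1$ will do. Indeed, the kernel of $(a,\cdot\,)$ has index at most two in the group $1+a\kp$, so it is not contained in the subgroup $1+a\kp^2$ of index $q$. If $n\ge3$, then $FN$ represents all square classes with at most one exception. We may thus choose $v_1$ with $a$ in the square class of $1$ or $\Delta$, and then any prime element $c$ will do.

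Put $\eta=1-ac$, and take $L$ from Lemma~\ref{lem:double} with $r=1$ and $c_1=c$. Then $L$ represents $c$, and
\[
 FL\cong\bbH^{n-1}\perp\ang{a,-a\eta}\cong\bbH^{n-1}\perp\ang{1,-\eta}.
\]
Hence $L\perp\ang\eta\cong U_{n,1}$ by Lemma~\ref{lem:recog}.

(c) By Lemmas~\ref{lem:recog} and~\ref{lem:double}, it is enough to find orthogonal vectors $v_1,v_2$ belonging to a basis of $N$ such that one of $Q(v_1),Q(v_2)$ is $0$-admissible and the other is $1$-admissible.

First, let $N$ be isotropic, and let $v_1$ be a primitive isotropic vector. The vectors of $N$ orthogonal to $v_1$ form a direct summand $Rv_1\oplus N'$, where $N'$ is nondegenerate of rank $n-2$. Choose a primitive $v_2\in N'$ with $Q(v_2)\ne0$. If $n\ge5$, we may require $\ord Q(v_2)$ to be even. Lemma~\ref{lem:adm} shows that $v_1,v_2$ are as required.

Next, let $N$ be anisotropic. Then $n\in\{3,4\}$ and $q>2$. As $N$ is an orthogonal sum of lattices of rank at most two, we can write $N=N_1\perp N_2$ with $\rank N_1=2$ and $N_2\ne0$. The nonzero values of $FN_1$ form a coset of a subgroup of index two in $F^\times$. If the orders of all nonzero values of $FN_1$ and $FN_2$ had the same parity, then $FN_1$ would represent every element whose order has this parity, and $N$ would be isotropic. Hence there are primitive vectors $v_1\in N_1$ and $v_2\in N_2$ whose values have orders of opposite parity. Now apply Lemma~\ref{lem:adm}(b).
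\end{proof}

With Lemma~\ref{lem:index} and Corollary~\ref{cor:small}, this proves the second row and the last column of Theorem~\ref{thm:main}, as well as the entries $3$ and $5$ of the third row.

\section{Minimal rank of P$n$U lattices over local rings with $q=2$}\label{sec:q2}

In this section, we assume that $q=2$ and prove the remaining lower bounds. We begin with $n\le2$.

\begin{lem}\label{lem:gap}
Let $e\ge2$, and let $J$ be an isotropic integral ternary lattice that represents a unit and a prime element. Then there is an integer $h\ge2e-1$ such that $J$ primitively represents no element of order $h$.
\end{lem}

\begin{proof}
Choose $v_0,v_1\in J$ with $\ord Q(v_i)=i$, and a primitive isotropic vector $t\in J$. If $\xi v_0+\eta v_1+\zeta t\in\kp J$ with $\xi,\eta,\zeta\in R$, then $\xi^2Q(v_0)+\eta^2Q(v_1)\in\kp^2$ because $2\in\kp^2$. This forces $\xi,\eta\in\kp$, and then $\zeta\in\kp$. So $v_0,v_1,t$ is a basis of $J$. Moreover,
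\[
 \ord Q(\xi v_0+\eta v_1)=\min(2\ord\xi,\ 2\ord\eta+1).
\]
Hence the sets $K_j=\{w\in Rv_0+Rv_1: Q(w)\in\kp^j\}$, $j\ge0$, are lattices with $[K_j:K_{j+1}]=2$ and $K_{j+2}=\kp K_j$.

Since $J$ is nondegenerate, we can write $b(K_j,t)=\kp^{g(j)}$. The function $g$ is nondecreasing, $g(j+2)=g(j)+1$, and $g(j)\ge e+\lfloor j/2\rfloor$. Let $h$ be the least integer with $g(h)\le h$. Then $h\ge2e-1$. From $h\le g(h-1)\le g(h)\le h$ we obtain
\[
 g(h)=h\quad\text{and}\quad g(h+1)=g(h-1)+1=h+1.
\]

Let $w+\zeta t$ be a primitive vector of $J$, where $w\in K_0$. If $\zeta\in\kp$, then $w\notin K_2$, and the value has order at most $1<h$. Otherwise we may assume that $\zeta=1$, so the value is $Q(w)+b(w,t)$. Put $j=\ord Q(w)$. If $j<h$, the value has order $j$, since $g(j)>j$. If $j>h$, both terms lie in $\kp^{h+1}$. If $j=h$, then $K_h=Rw+K_{h+1}$, so both terms have order exactly $h$. Their sum lies in $\kp^{h+1}$ because $q=2$.
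\end{proof}

\begin{thm}
If $q=2$ and $e\ge2$, then $u_R^\ast(1)=4$ and $u_R^\ast(2)=6$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:small} and Theorem~\ref{thm:upper}(a), we have to exclude a P$n$U lattice $M$ of rank $2n+1$ for $n=1,2$. By Lemmas~\ref{lem:index} and~\ref{lem:split}, we have $M\cong\bbH^{n-1}\perp J$ with $J$ as in Lemma~\ref{lem:gap}. For $n=1$ this is already a contradiction.

Let $n=2$, and take a primitive sublattice $N\cong\frac{\pi^h}2\bbA$ of $M$. We have $\ks N=\kp^{h-e}\subseteq\kp$, and the value of every primitive vector of $N$ has order $h$. Let $x,y:N\to R$ be the coordinates of the projection to $\bbH$.

Suppose that $x,y$ are linearly dependent modulo $\kp$, say $y$ is congruent to a multiple of $x$. Take a primitive $v\in N$ with $x(v)=0$. Then $y(v)\in\kp$, so the $J$-component of $v$ is primitive and has value $Q(v)$. This contradicts Lemma~\ref{lem:gap}.

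Therefore $N$ has a basis that projects onto the standard basis of $\bbH$. Its $J$-components $u,u'$ satisfy $Q(u),Q(u')\in\kp^2$ and $B(u,u')\in R^\times$. Thus $J\cong(Ru+Ru')\perp\ang d$ for some $d\in R$, and every value of $J$ is congruent modulo $\kp^2$ to $d$ times a square. Such a lattice cannot represent both a unit and a prime element.
\end{proof}

We turn to $n=3,4$, where $e\ge1$ is arbitrary. Over $\z_2$, Oh and Yoon went through the lists of $n$-universal lattices on $\bbH^n$. The test lattices below generalize the exceptional lattice $\bbA\perp2\bbA$ that they found. Passing to the dual lattice makes a case analysis unnecessary.

\begin{lem}\label{lem:dual}
Let $n\in\{3,4\}$, and let $M$ be an integral $n$-universal lattice on the space $\bbH^n$. Then $\kn M^\#=\ks M^\#=\kp^{-s}$ for some $s\ge0$.
\end{lem}

\begin{proof}
The lattice $J$ of Lemma~\ref{lem:split} lies on $\bbH^2$. Since $\kn J^\#\supseteq\kn J=R$, it suffices to prove that $\kn J^\#=\ks J^\#$. Suppose not, and write $\ks J^\#=\kp^{-s}$. Then $s\ge1$, and $J^\#$ is split by a lattice $\pi^{-s}\sm a11{a'}$ with $a,a'\in\kp$. Taking duals, we get $J=J_1\perp P$, where $Q(P)\subseteq\kp^2$ and $FP$ has discriminant $aa'-1$.

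It follows that $J_1$ contains vectors $v_0,v_1$ with $\ord Q(v_i)=i$. They form a basis of $FJ_1$. Put $\beta=B(v_0,v_1)$. As the discriminant of $FJ$ is a square,
\[
 \beta^2-Q(v_0)Q(v_1)=\gamma^2(1-aa')\quad\text{for some }\gamma\in R.
\]
So $(\beta-\gamma)(\beta+\gamma)$ has order one. This is impossible, since the two factors are congruent modulo $\kp$.
\end{proof}

\begin{thm}\label{thm:34}
If $q=2$, then $u_R^\ast(3)=7$ and $u_R^\ast(4)=9$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:index} and Theorem~\ref{thm:upper}(b), we have to exclude a P$n$U lattice $M$ on the space $\bbH^n$ for $n=3,4$. With $s$ as in Lemma~\ref{lem:dual}, take a primitive sublattice
\[
 N\cong\begin{cases}
 2\pi^s\bbA\perp2\pi^{s-1}\bbA&\text{if }n=4,\\
 2\pi^s\bbA\perp\ang{\pi^{s-1}}&\text{if }n=3,\ s\ge1,\\
 2\bbA\perp\ang{4\pi^{-1}}&\text{if }n=3,\ s=0
 \end{cases}
\]
of $M$. In each case $N$ is integral and anisotropic. Since $FM$ is hyperbolic, $(FN)^\perp$ is isometric to $FN$ scaled by $-1$, so it is anisotropic too.

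Consider the first two cases. Let $p:FM\to FN$ be the orthogonal projection. Every linear form on the direct summand $N$ extends to $M$, so $p(M^\#)=N^\#$. On $M^\#$ we have
\[
 \pi^sQ=Q_1+Q_2,\qquad Q_1(v)=\pi^sQ(pv),\quad Q_2(v)=\pi^sQ(v-pv).
\]
The form $\pi^sQ$ on $N^\#$ has coefficients in $R$, and it is congruent to $x^2+xy+y^2$ modulo $\kp$. Hence $Q_1$ and $Q_2$ take values in $R$, and the polar form $b_1$ of $Q_1$ is nonzero modulo $\kp$. The polar form of $\pi^sQ$ on $M^\#$ takes values in $2R$, so the polar form of $Q_2$ is congruent to $b_1$ modulo $\kp$.

Let $v\in M^\#$ satisfy $b_1(v,M^\#)=R$. By \eqref{eq:hensel} and the anisotropy of $FN$ and $(FN)^\perp$, both $Q_1(v)$ and $Q_2(v)$ are units. Since $q=2$, we get $\pi^sQ(v)\in\kp$. These vectors $v$ form the complement of a proper submodule, so they generate $M^\#$. As $\pi^sQ$ is additive modulo $\kp$, we conclude that $\kn M^\#\subseteq\kp^{1-s}$, a contradiction.

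In the third case $M$ is unimodular. Let $G=\sm4224\perp\ang{4\pi^{-1}}$ be the Gram matrix of $N$ in a basis $v_1,v_2,v_3$. Choose $w_j\in M$ with $B(v_i,w_j)=\delta_{ij}$, and let $D=(d_{ij})$ be the Gram matrix of the $w_j$. The Gram matrix of all six vectors has determinant $-\det(I-GD)$, a unit. So they form a basis of $M$, and $\det(I-GD)$ is a square because $FM\cong\bbH^3$.

The projections $w_j'$ of the $w_j$ to $(FN)^\perp$ have Gram matrix $D-G^{-1}$. In particular, $b(w_1',w_2')=2d_{12}+\frac13$ is a unit, and $Q(w_j')=d_{jj}-\frac13$ for $j=1,2$. By \eqref{eq:hensel} these two values are units, so $d_{11},d_{22}\in\kp$. Since $M$ represents a unit, $d_{33}$ must be a unit. All minors of $G$ of size at least two lie in $4R$, and therefore
\[
 \det(I-GD)\equiv1-\tr(GD)\equiv1-4\pi^{-1}d_{33}\pmod4.
\]
Thus $1-\det(I-GD)$ has order $2e-1$, which contradicts \eqref{eq:squares}.
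\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Classification of P$n$U lattices over local rings with $q\ne2$}\label{sec:class}

In this section, we assume that $q\ge3$ and prove Theorem~\ref{thm:class}. The ring $R$ may be dyadic or not. We use the familiar identification of a representation with its graph, which is a totally isotropic sublattice. Being a graph and being primitive are then two rank conditions modulo $\kp$, and we show that they can be met simultaneously.

We start over the residue field. A quadratic form over $k$ is again denoted by $Q$, and its polar form by $b$. A vector $x$ is singular if $Q(x)=0$.

\begin{lem}\label{lem:finite}
Let $\cV$ be the orthogonal sum of $\nu$ hyperbolic planes and an anisotropic space of dimension $\delta$ over $k$. Let $\alpha,\mu$ be linear maps on $\cV$, and let $a,c\le\nu$ be integers with $\dim\alpha(\cV)\ge a$ and $\dim\mu(\cV)\ge c$. Assume one of the following:
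\[
 \textup{(i)}\ \min(a,c)<\nu;\qquad \textup{(ii)}\ \delta=1\text{ and }q\ge4;\qquad \textup{(iii)}\ \delta=2.
\]
Then there is a totally singular subspace $E$ of dimension $\nu$ with $\dim\alpha(E)\ge a$ and $\dim\mu(E)\ge c$.
\end{lem}

\begin{proof}
Let $E$ be totally singular of dimension $\nu$ with $\dim\mu(E)<c$. Take $0\ne x\in E$ with $\mu(x)=0$, and a singular $x^\ast$ with $b(x,x^\ast)=1$. The singular vectors $x^\ast+u-Q(u)x$, where $u\perp x,x^\ast$, span $\cV$ modulo $kx$. Hence there is a singular $z$ with
\[
 b(x,z)=1\quad\text{and}\quad\mu(z)\notin\mu(E).
\]
Put $E_0=E\cap z^\perp$. Then $\mu(E_0)=\mu(E)$, so the totally singular subspace $E_0+kz$ has a larger image under $\mu$ than $E$.

The same argument applied to $\alpha$ shows that some $E$ satisfies $\dim\alpha(E)\ge a$. Among these, choose $E$ with $\dim\mu(E)$ maximal. Suppose that $\dim\mu(E)<c$, and take $x,z,E_0$ as above.

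In case (i) we may assume from the outset, by symmetry, that $c<\nu$. Then there is $0\neq x'\in E_0$ with $\mu(x')=0$. Choose a singular $z'\perp x,z$ with $b(x',z')=1$, and put $E_1=E_0\cap z'^\perp$. For $(s:t)\in\mathbb P^1(k)$, the subspace
\[
 E_{s:t}=E_1+k(sx'+tz)+k(sx-tz')
\]
is totally singular of dimension $\nu$, and $E_{1:0}=E$. At the $q\ge3$ points with $t\ne0$, its image under $\mu$ is larger than $\mu(E)$. On the other hand, $\dim\alpha(E_{s:t})\ge a$ outside the zeros of a suitable minor, which is a nonzero form of degree at most two in $s,t$. This contradicts the choice of $E$.

In cases (ii) and (iii) we may now assume that $a=\nu$, so $\alpha$ is injective on $E$. Choose linear forms $\varphi$ and $\psi$ on $\cV$ that factor through $\alpha$ and $\mu$, respectively, such that
\[
 \varphi(E_0)=0,\quad\varphi(x)=1,\qquad\psi(E)=0,\quad\psi(z)=1.
\]
If $y\perp E_0$ is singular and $\varphi(y)\psi(y)\ne0$, then $E_0+ky$ contradicts the choice of $E$. In particular, $\varphi(z)=0$. By the Witt decomposition, there is an anisotropic subspace $S$ of dimension $\delta$ orthogonal to $E+kz$. Taking $y=x+u-Q(u)z$, we get
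\[
 (1+\varphi(u))(\psi(u)-Q(u))=0\quad\text{for all }u\in S.
\]
On a one-dimensional subspace of $S$, the left side is a nonzero polynomial of degree at most three. This is a contradiction if $q\ge4$. If $\delta=2$, we choose the subspace inside $\ker\varphi$. The degree is then two, which is a contradiction for all $q\ge3$.
\end{proof}

\begin{prop}\label{prop:two}
Let $\Lambda$ be a lattice, and let $\alpha,\mu$ be $R$-linear maps from $\Lambda$ to vector spaces over $k$ with $\ker\alpha\cap\ker\mu=\kp\Lambda$. Let $n$ be an integer such that $\rank\Lambda\ge2n+3$ if $q\ge4$, and $\rank\Lambda\ge2n+4$ if $q=3$. Suppose that there are totally isotropic sublattices $X,Y$ with $\dim\alpha(X)\ge n$ and $\dim\mu(Y)\ge n$. Then there is a totally isotropic sublattice $W$ with $\dim\alpha(W)\ge n$ and $\dim\mu(W)\ge n$.
\end{prop}

\begin{proof}
We use induction on $n$, taking $W=0$ if $n\le0$. Let $n\ge1$. The isotropic vectors of $\Lambda$ generate a lattice $\Lambda_0$ on $F\Lambda$. Scale the form so that $b(\Lambda_0,\Lambda_0)=R$. Then $Q(\Lambda_0)\subseteq R$. Call isotropic vectors $x,y$ with $b(x,y)=1$ a hyperbolic pair. Such a pair exists in $\Lambda_0$, and any such pair spans an orthogonal summand of $\Lambda_0$.

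\smallskip\noindent
\emph{Step 1: Splitting off hyperbolic pairs.} We claim that $\Lambda_0=H\perp L$, where $H$ is spanned by $\nu\ge1$ mutually orthogonal hyperbolic pairs $x_i,y_i$, the lattice $L$ contains no hyperbolic pair, and $L$ contains totally isotropic sublattices $X',Y'$ with $\dim\alpha(X'),\dim\mu(Y')\ge n-\nu$.

There is a hyperbolic pair $x,y$ such that each of $X,Y$ is orthogonal modulo $\kp$ to at least one of $x,y$. Indeed, if $b(X,Y)=R$, take $x\in X$ and $y\in Y$. If not, but some $x\in X\cup Y$ satisfies $b(x,\Lambda_0)=R$, complete this $x$ to a pair. Otherwise any pair will do.

Say $b(X,x)\subseteq\kp$. The map $v\mapsto v-b(v,x)y$ sends $X\cap y^\perp$ onto a totally isotropic sublattice of $\{x,y\}^\perp$ with the same image under $\alpha$. This image has dimension at least $\dim\alpha(X)-1$. We treat $Y$ in the same way, and repeat the process in $\{x,y\}^\perp$ as long as a hyperbolic pair remains. This proves the claim.

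\smallskip\noindent
\emph{Step 2: Reduction to the residue field.} Put
\[
 \Lambda_1=\Lambda\cap FL,\qquad L_+=\{u\in\Lambda_1:Q(u)\in\kp\}.
\]
If $u\in\Lambda_1$ and $Q(u)\in R$, then $x_1+u-Q(u)y_1$ is isotropic. Hence $L=\{u\in\Lambda_1:Q(u)\in R\}$. Since $L$ has no hyperbolic pair, \eqref{eq:hensel} gives $b(L_+,L)\subseteq\kp$. Thus $L_+$ is a lattice, and $Q$ induces an anisotropic form on the $k$-space $L/L_+$. Let $\delta\le2$ be its dimension.

The induction hypothesis applies to the direct summand $\Lambda_1$ of $\Lambda$ and the integer $n-\nu$. It gives a totally isotropic $W'\subseteq L_+$ with $\dim\alpha(W'),\dim\mu(W')\ge n-\nu$. Put
\[
 \cV=\Lambda_0/(\kp\Lambda_0+L_+),\qquad a=n-\dim\alpha(L_+),\qquad c=n-\dim\mu(L_+).
\]
Then $a,c\le\nu$. The maps induced on $\cV$ by $\alpha$ and $\mu$, with values taken modulo $\alpha(L_+)$ and $\mu(L_+)$, have ranks at least $a$ and $c$, because $X,Y\subseteq\Lambda_0$.

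\smallskip\noindent
\emph{Step 3: One of the conditions of Lemma~\ref{lem:finite} holds.} Suppose that $a=c=\nu$. Since $\ker\alpha\cap\ker\mu=\kp\Lambda$, the image of $L_+$ in $\Lambda_1/\kp\Lambda_1$ has dimension at most $2(n-\nu)$. So $\Lambda_1$ has a direct summand $C$ of rank $\rank\Lambda-2n$ with $C\cap L_+\subseteq\kp C$. Put $C_0=C\cap L$ and $C_+=C\cap L_+$.

The space $C_0/C_+$ embeds in $L/L_+$. If $u\in C_+$ and $Q(u)\in\kp^2$, then $\pi^{-1}u\in C_0$. Hence $\pi^{-1}Q$ induces an anisotropic form on $C_+/\kp C_0$, and this space has dimension at most two. Therefore
\[
 \rank\Lambda-2n=\dim C_0/\kp C_0\le\delta+2.
\]
The assumption on $\rank\Lambda$ now gives (ii) or (iii).

\smallskip\noindent
\emph{Step 4: Meeting both rank conditions.} Take $E\subseteq\cV$ from Lemma~\ref{lem:finite}, and lift a basis of $E$ to $w_1,\dots,w_\nu\in\Lambda_0$. The images of $L_++\sum Rw_i$ under $\alpha$ and $\mu$ have dimension at least $n$. We claim that, after adding elements of $L_+$ to the $w_i$, the same is true of $W_0=W'+\sum Rw_i$.

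Consider $\alpha$ alone. If $\dim\alpha(W_0)<n$, then $\alpha(L_+)\not\subseteq\alpha(W_0)$. Also, as $\dim\alpha(W')\ge n-\nu$, some $\alpha(w_i)$ lies in the span of $\alpha(W')$ and the other $\alpha(w_j)$. Changing this $w_i$ increases $\dim\alpha(W_0)$. So the condition for $\alpha$ can be met, and likewise the condition for $\mu$.

Now write the added elements in a basis of $L_+$. Each of the two conditions is implied by the nonvanishing of a minor, which is a nonzero polynomial over $k$ of degree at most one in each coordinate. The product of the two minors has degree less than $q$ in each coordinate, so it is nonzero at some point over $k$. This proves the claim.

\smallskip\noindent
\emph{Step 5: Lifting.} Interchange some of the $x_i$ with the corresponding $y_i$ so that the linear forms $b(x_i,\cdot\,)$ on $E$ span a space of the largest possible dimension. We claim that they are then independent. Otherwise some $0\ne w\in E$ is orthogonal to all $x_i$. Since $w$ is singular and $L/L_+$ is anisotropic, $w=\sum\xi_ix_i$ in $\cV$, say with $\xi_1\ne0$. As $b(w,E)=0$, the form $b(x_1,\cdot\,)$ is a combination of the others on $E$. The form $b(y_1,\cdot\,)$ is not, because $b(y_1,w)\ne0$. This contradicts maximality.

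Hence there are $h_1,\dots,h_\nu\in\sum Rx_i$ with $b(w_i,h_j)=\delta_{ij}$. They are orthogonal to $W'$ and span a totally isotropic lattice. It follows that the vectors
\[
 w_i-Q(w_i)h_i-\sum_{j<i}b(w_i,w_j)h_j\quad(1\le i\le\nu),\qquad
 w'-\sum_j b(w',w_j)h_j\quad(w'\in W')
\]
span a totally isotropic lattice $W$. All the correction terms lie in $\kp\Lambda$. Thus $W$ has the same images as $W_0$ under $\alpha$ and $\mu$.
\end{proof}

\begin{thm}\label{thm:prim}
Let $M$ and $N$ be lattices of ranks $m$ and $n$ with $\ind FM\ge n$. Suppose that $q=3$ and $m\ge n+4$, or that $q\ge4$ and either $m\ge n+3$ or $(n,m)=(1,3)$. If $M$ represents $N$, then $M$ primitively represents $N$.
\end{thm}

\begin{proof}
Let $\Lambda=M\oplus N$ with the form $Q_M-Q_N$. Let $\alpha$ and $\mu$ be the projections to $N/\kp N$ and $M/\kp M$. Take for $X$ the graph of a representation $N\to M$, and for $Y$ a totally isotropic direct summand of $M$ of rank $n$.

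Suppose that $W$ is as in the conclusion of Proposition~\ref{prop:two}. A vector space is not the union of two proper subspaces. So we can choose, one at a time, $n$ vectors of $W$ that have independent images under both $\alpha$ and $\mu$. Their span projects isomorphically onto $N$. It is therefore the graph of a representation $N\to M$, and this representation is injective modulo $\kp$.

It remains to find $W$ when $q\ge4$ and $(n,m)=(1,3)$. For $n=1$, the assumption on $\rank\Lambda$ is needed only at the end of Step~3. So the proof above produces $W$ unless $a=c=\nu=1$ and $\delta=0$. In that case $L=L_+$ and $\alpha(L)=\mu(L)=0$. Step~3, with $C=\Lambda_1$, shows that $\pi^{-1}Q$ is anisotropic on the plane $L/\kp L$. In particular, its polar form is nondegenerate. If neither $Rx_1$ nor $Ry_1$ serves as $W$, we may assume that $\alpha(x_1)\ne0$, $\mu(x_1)=0$, and $\mu(y_1)\ne0$.

Let $v=\xi x_1+\eta y_1+l$, with $l\in L$, generate $N\cap\Lambda_0$. From $\mu(v)=0$ we get $\eta\in\kp$, and so $Q(v)\in\kp$. The reflection in $v$ preserves $\Lambda$, hence also $\Lambda_0$. As $v$ is primitive in $\Lambda_0$, this gives $b(\Lambda_0,v)\subseteq Q(v)R$. Thus $\xi=b(y_1,v)\in\kp$, so $l\notin\kp L$ and $b(L,l)=\kp$. Choose $l'\in L$ with $b(l',l)=-\eta$. Then $x_1+l'$ is orthogonal to $v$, so it lies in $M$. This gives $\alpha(x_1)=0$, a contradiction.
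\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The conditions are necessary by Lemma~\ref{lem:index}. Conversely, let $M$ be $n$-universal of rank $m$ with $\ind FM\ge n$, so that $m\ge2n$. Theorem~\ref{thm:prim} leaves two cases.

First, let $q\ge4$ and $(n,m)=(1,2)$ or $(2,4)$. By Corollary~\ref{cor:small}, and because the two notions of integrality agree when $e=0$, we need only consider non-classically integral lattices. If $n=1$, then $M\cong\frac12\bbH$ by Lemma~\ref{lem:binary}. If $n=2$, then $M\cong\frac12\bbH\perp J$ with $J$ isotropic, and $M$ contains copies of $\frac12\bbA$ and $\frac\pi2\bbA$. Each copy has a primitive vector whose first coordinate in $\frac12\bbH$ is zero. So $J$ represents a unit and a prime element, and $J\cong\frac12\bbH$. In both cases Lemma~\ref{lem:hyp} applies.

Next, let $q=3$ and $m\le n+3$. Write $M=M_0\perp M_1\perp M_2$, where $M_0$ is unimodular, $M_1$ is $\kp$-modular or zero, and $\ks M_2\subseteq\kp^2$. Since $M$ represents both unimodular lattices of rank $n$, we have $\rank M_0\ge n+1$, and hence $\rank M_1\le2$.

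Every space of dimension $n$ carries a diagonal lattice with entries of order $0$ or $1$. The isometry class of such a lattice depends only on its Gram matrix modulo $\kp^2$. Hence $F(M_0\perp M_1)$ represents all spaces of dimension $n$. A space with this property has dimension at least $n+3$ or Witt index at least $n$ \cite[Theorem~2.3]{HHX}. In the former case our space equals $FM$, so its Witt index is at least $n$ in either case. By Springer's theorem this index is $\ind FM_0+\ind FM_1$.

Thus $M$ is split by $\bbH^n$ or by $\bbH^{n-1}\perp\pi\bbH$. By Lemma~\ref{lem:hyp}, it primitively represents every integral lattice $\ang{a_1,\dots,a_n}$ with $a_n\in\kp$. The remaining integral lattices of rank $n$ are unimodular, and all their representations by $M$ are primitive.
\end{proof}

\begin{rmk}\label{rmk:sharp}
For every $R$ with $q=2$, the lattice $U_{3,0}$ has Witt index three and is $3$-universal by \cite[Theorem~1.1]{He}. It is not primitively $3$-universal, by Theorem~\ref{thm:34}. So the hypothesis $q\ne2$ of Theorem~\ref{thm:class} cannot be weakened. Also, $n+4$ cannot be replaced by $n+3$ in Theorem~\ref{thm:prim} when $q=3$: the isotropic $\z_3$-lattice $\ang{1,-9,3,3}$ represents $9$, but not primitively.
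\end{rmk}

\section{Minimal rank of indefinite P$n$U lattices over number fields}\label{sec:global}

In this section, $K$ is a number field with ring of integers $\cO$. In analogy with \cite{HHX}, we call an $\cO$-lattice with scale in $\cO$ primitively $n$-universal if it primitively represents all $\cO$-lattices of rank $n$ with scale in $\cO$, whatever their signatures. We show that the minimal rank depends only on $n$ and the decomposition of $2$ in $K$.

\begin{thm}
The minimal rank of a primitively $n$-universal $\cO$-lattice is $\max_{\kp\mid2}u^\ast_{\cO_\kp}(n)$.
\end{thm}

\begin{proof}
By approximating Gram matrices, we see that every integral $\cO_\kp$-lattice is a completion of an integral $\cO$-lattice. This gives the lower bound.

Write the maximum as $2n+i$, and choose $\pi\in\cO$ of order one at every dyadic prime. If $(n,i)\ne(1,1)$, let $M$ be the free $\cO$-lattice with Gram matrix $U_{n,i}$. If $(n,i)=(1,1)$, choose a finite set $S$ of nondyadic primes that generates the class group, and let $M=\bbH_\pi\perp\ang d$, where $0\neq d\in\cO$ is prime to $2$ and has order one at each prime of $S$. At a dyadic prime, the latter lattice is a unit scaling of $U_{1,1}$ by Lemma~\ref{lem:recog}. In all cases $M_\kp$ is P$n$U at each dyadic prime by Theorems~\ref{thm:main} and~\ref{thm:upper}. At each other prime it is split by $\bbH^n$, so it is P$n$U as well.

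Let $N$ be an integral $\cO$-lattice of rank $n$. As $KM$ contains $\bbH^n$, we may assume that $N\subseteq KM$. By Witt's theorem there are $g_\kp\in O(K_\kp M)$, almost all trivial, such that $N_\kp$ is a primitive sublattice of $g_\kp M_\kp$. The lattice $M'$ with completions $g_\kp M_\kp$ contains $N$ primitively. An indefinite spinor genus of rank at least three consists of one class \cite[104:5]{OM}. So it suffices to arrange that $M'$ lies in the spinor genus of $M$.

If $(n,i)\ne(1,1)$, then $(KN)^\perp$ has dimension $n+i\ge3$. At each finite prime, the spinor norm on its rotation group is therefore surjective \cite[91:6]{OM}. Composing $g_\kp$ with an isometry of $(K_\kp N)^\perp$, we can make it a rotation of spinor norm one, as required.

If $(n,i)=(1,1)$, the spinor norms of the rotations of $M_\kp$ include all units for every $\kp$ \cite[92:5, 93:20]{OM}, and all of $K_\kp^\times$ for $\kp\in S$. Since $KM$ is isotropic and $S$ generates the class group, the genus of $M$ is a single spinor genus \cite[102:7]{OM}.
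\end{proof}

\end{document}
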